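# Logarithmic latency of Bose–Einstein condensation in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a harmonically trapped Bose gas takes to start condensing after it is driven across the transition at a finite rate. We use the nonlinear ergodic kinetic equation for highly occupied levels, coupled to a reservoir whose chemical potential is ramped through zero. We prove, with matching upper and lower bounds, that the latency time is $\tau_0\ln(\tau_Q/\tau_0)/\{2[\zeta(2)-\zeta(3)]\}+O(\tau_0)$, where $\tau_Q$ is the quench time and $\tau_0$ is a collision time. The latency thus grows by about two collision times per decade of $\tau_Q$. We also show that the relaxation time of the level occupations stays finite at the transition, and obtain its critical value in closed form.

## I. INTRODUCTION

Preparing an ordered many-body state usually requires crossing a phase transition in a finite time, during which the system falls out of equilibrium. The Kibble–Zurek argument [1] attributes this to a diverging relaxation time. It predicts that order appears after a delay growing as a power of the quench time, $\hat t\propto\tau_Q^{1/2}$ for mean-field exponents. Stochastic Gross–Pitaevskii simulations of Bose–Einstein condensation follow this prediction [2,3].

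Experiments on trapped gases have long shown a delayed onset of condensation [4,5], and the early stage of growth also affects the number of defects [6]. Wolswijk *et al.* [7] measured the delay while varying the cooling rate. They found a latency of about five classical collision times $\tau_{\rm coll}$, a similar time offset in the growth curves for slow ramps, and no evidence of $\hat t$.

Kinetic theory suggests a delay of the order of the collision time [8], and onset times in traps have been computed numerically [9,10]. For the uniform gas, condensation in finite time has been proved [11,12], and sudden quenches have been simulated beyond the Boltzmann approximation [13]. To our knowledge, none of these works gives an analytic law for the latency under a ramp.

In this work we derive such a law:

$$
\Delta t=\frac{\tau_0}{2[\zeta(2)-\zeta(3)]}\,\ln\frac{\tau_Q}{\tau_0}+O(\tau_0),\qquad
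\tau_0=\frac{\pi\hbar^3}{8Ma^2(k_BT)^2}. \tag{1}
$$

Here $M$ is the atomic mass and $a$ the scattering length.

The closest theoretical work is that of Escobedo and Valle [14] and of Escobedo and Menegaki [15]. They showed that, for a uniform system linearized around the critical Rayleigh–Jeans distribution, the kinetic equation becomes a positivity-preserving convolution in the logarithm of the energy. We take this idea from them. We extend it to the harmonic trap and to nonzero chemical potential, and use it to control the driven nonlinear equation up to the onset.

Section II describes the model and defines the latency. Section III derives Eq. (1) and compares it with Ref. [7]. Section IV treats the relaxation of fluctuations, and Sec. V concludes.

## II. THE KINETIC MODEL

In the ergodic approximation the occupation $n$ of a level depends only on its energy $\varepsilon$ and obeys [16]

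$$
\partial_t n_1=\frac{8Ma^2}{\pi\hbar^3}\iint W\,\big[n_3n_4(1+n_1)(1+n_2)-n_1n_2(1+n_3)(1+n_4)\big]\,d\varepsilon_3\,d\varepsilon_4 . \tag{2}
$$

Here $\varepsilon_2=\varepsilon_3+\varepsilon_4-\varepsilon_1\ge0$. In a harmonic trap $W=(\varepsilon_{\min}/\varepsilon_1)^2$, where $\varepsilon_{\min}$ is the smallest of the four energies.

As in Ref. [9], the levels above an energy $E_R$ form a reservoir at temperature $T$. We ramp its chemical potential as $\mu=\dot\mu t$, so the transition is crossed at $t=0$. The levels below $E_R$, which we call the band, evolve under all collisions.

We take $E_R\ll k_BT$ and work in the limit of high occupation. Only the cubic terms of Eq. (2) are kept, and the reservoir has the Rayleigh–Jeans form $k_BT/(\varepsilon-\mu)$. These assumptions define the model, and no further approximation is made in solving it.

We measure time in units of $\tau_0$ and set $x=\varepsilon/E_R$, $f=nE_R/k_BT$ and $u=1/f$. For any function $\psi$ we write $D\psi=\psi_1+\psi_2-\psi_3-\psi_4$. Then

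$$
\partial_t f_1=\iint W f_1f_2f_3f_4\,Du\;dx_3\,dx_4\quad(x_1<1),\qquad u=x-\delta t\quad(x\ge1). \tag{3}
$$

The only parameter is

$$
\delta=\frac{\dot\mu\,\tau_0}{E_R}. \tag{4}
$$

The gas starts in equilibrium, $u=x+1$, at $t_0=-1/\delta$.

For bounded $f$ and $\delta t<1$ the collision integral converges. Its integrand is $O(f_2f_4)$ when $x_3$ is in the band and $x_4$ is large, and $O(f_2f_3f_4)$ when all three partners are in the reservoir. Equation (3) is therefore an ordinary differential equation in the space of bounded functions. The loss terms are proportional to $f_1$, so its unique solution is positive and continues for as long as it stays bounded.

A saturated thermal cloud has $f=1/x$. We fix any threshold $B>1$ and define the latency $t_B$ as the first time at which $xf$ reaches $B$ somewhere in the band, or $f$ becomes unbounded. This is the time at which an excess over the saturated cloud appears.

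It is convenient to write $u=x-\delta(t-\theta)$. The level $x$ then has the chemical potential that the reservoir had a time $\theta(x,t)$ earlier. This *lag* vanishes in the reservoir and at $t_0$. Since $Du=\delta\,D\theta$, it obeys exactly

$$
\partial_t\theta=1+\mathcal L_u\theta,\qquad
\mathcal L_u\psi(x_1)=-u_1\iint\frac{W\,D\psi}{u_2u_3u_4}\,dx_3\,dx_4 . \tag{5}
$$

## III. LATENCY OF THE ONSET OF CONDENSATION

In this Section we prove the following statement. *For every $B>1$ there is a constant $C_B$ such that, for all sufficiently small $\delta$,*

$$
\Big|\,t_B-\frac1v\ln\frac1\delta\,\Big|\le C_B,\qquad v=2[\zeta(2)-\zeta(3)]\simeq0.886 . \tag{6}
$$

*Moreover, the threshold can be reached only at energies $x\le C_B\delta$.*

The leading term depends on neither $B$ nor $E_R$. It arises because a change of chemical potential travels toward the trap bottom at the constant speed $v$ in $\ln x$, and must reach $x\sim\delta$.

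Below, $C$ and $c$ denote positive constants independent of $\delta$ and $t$.

### A. Transport of the chemical potential

Consider an equilibrium $u=z\equiv x+m$, with $m\ge0$, and call the corresponding operator $\mathcal L_m$. Then $\mathcal L_m\psi=-\int d\nu_m\,D\psi$, where

$$
d\nu_m=\frac{Wz_1}{z_2z_3z_4}\,dx_3\,dx_4 .
$$

At $x_1=x$, the marginal density of $d\nu_m$ in $y=x_j$ is $z_xI_j/(x^2z_y)$. The functions $I_j$ are symmetric in $x$ and $y$, and for $x<y$

$$
I_3=I_4=\int_0^\infty\!\frac{\min(x,s)^2\,ds}{(s+m)(s+m+y-x)},\qquad
I_2=2\int_0^{(x+y)/2}\!\frac{\min(x,s)^2\,ds}{(s+m)(x+y-s+m)} . \tag{7}
$$

For $m=0$ and $x=1$ these marginals are locally bounded. They are $O(y|\ln y|)$ at small $y$ and $O(y^{-2}\ln y)$ at large $y$, so their moments of order $-2<p<1$ are finite.

Since $W\le(z_{\min}/z_1)^2$, the measure $d\nu_m$ is dominated by $d\nu_0$ written in the variables $z_i$. Scale invariance and Hölder's inequality then give, uniformly in $m$ and $x_1$,

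$$
\int d\nu_m\;\omega\,(z_i/z_1)^p\le C\quad\left(-1\le p\le\tfrac12\right),\qquad
\omega=1+\sum_j|\ln(z_j/z_1)| . \tag{8}
$$

Combining the three marginals, and integrating explicitly over $s>x$, we obtain

$$
\mathcal L_m\psi(x)=\int_0^\infty k_m(x,y)\,[\psi(y)-\psi(x)]\,dy,\qquad k_m=\frac{2z_x\,\kappa}{x^2z_y}.
$$

The function $\kappa=I_3-I_2/2$ is symmetric, and for $x<y$

$$
\kappa=\int_0^x\frac{s^2}{s+m}\,\frac{2(x-s)\,ds}{z_y^2-(x-s)^2}+\frac{2x^2z_x}{z_y^2-z_x^2}\ln\frac{z_y}{z_x}. \tag{9}
$$

Both terms are positive. Thus $\mathcal L_m$ generates a jump process with bounded total rate, and it obeys the maximum principle.

**The critical gas.** For $m=0$ the process is a random walk in $\ln x$. Expanding Eq. (9) for $y>1$ gives

$$
\kappa(1,y)=\sum_{j\ge1}(c_j+2\ln y)\,y^{-2j},\qquad c_j=\frac1{j(2j+1)} .
$$

The kernel $k_0$ is symmetric and homogeneous of degree $-1$. Mapping $y<1$ onto $1/y$, we find $\mathcal L_0x^p=\Lambda(p)x^p$ with

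$$
\Lambda(p)=2\sum_{j\ge1}\int_0^\infty(c_j+2\xi)\,e^{-2j\xi}\,(e^{p\xi}-1)\big(1-e^{-(1+p)\xi}\big)\,d\xi . \tag{10}
$$

In particular, $\Lambda(p)<0$ for $-1<p<0$.

The drift of the walk is $v=\Lambda'(0)$. Put $\alpha=2j$ and $\beta=2j+1$. Using $c_j(\alpha^{-2}-\beta^{-2})=2(\alpha^{-3}+\beta^{-3}-\alpha^{-2}+\beta^{-2})$, we get

$$
\begin{aligned}
v&=2\sum_j\big[c_j(\alpha^{-2}-\beta^{-2})+4(\alpha^{-3}-\beta^{-3})\big]\\
&=4\sum_j\big[3\alpha^{-3}-\beta^{-3}-\alpha^{-2}+\beta^{-2}\big]=2[\zeta(2)-\zeta(3)].
\end{aligned} \tag{11}
$$

Let $\bar\theta(x)$ be the mean time that the walk needs to reach the reservoir from $x$. It solves $1+\mathcal L_0\bar\theta=0$ in the band and vanishes outside. By Wald's identity, $v\bar\theta$ equals $\ln(1/x)$ plus the mean overshoot beyond $\ln x=0$. For independent steps $\xi$ of positive mean, the mean overshoot of any level is at most $\langle\xi_+^2\rangle/\langle\xi\rangle$ [17]. Hence

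$$
\bar\theta(x)=v^{-1}\ln(1/x)+O(1)\qquad(x<1). \tag{12}
$$

**A comparison function for $m>0$.** In Eq. (9) we can use $s/x\le(s+m)/z_x$ for $s<x$, and $y/x\le z_y/z_x$ for $y<x$. This gives $k_m(x,y)\le k_0(z_x,z_y)$. For upward jumps, the logarithmic terms of these two kernels coincide.

Compared with $v$, the drift of $\ln z$ can therefore lose at most the upward contribution of the first term in Eq. (9). That contribution is $2\sum_jc_j/\alpha^2\le\frac12\sum_j c_j=1-\ln2$, so

$$
\mathcal L_m\ln z\ge v-1+\ln2>\tfrac12 .
$$

A Taylor expansion, with the remainder bounded by the moments above, gives $\mathcal L_mz^{-s}\le-(s/4)z^{-s}$ for some small fixed $s>0$.

By dominated convergence, $z^{3/4}\mathcal L_mz^{-3/4}\to\Lambda(-3/4)<0$ as $z/m\to\infty$. This quantity is thus below $\Lambda(-3/4)/2$ for $z\ge Km$, with $K\ge1$ fixed. We define

$$
b=\min\{(Km/z)^s,\,(Km/z)^{3/4}\}.
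$$

At each point, $b$ touches from below the function that realizes the minimum. Since the kernel is positive, we have, uniformly in $m>0$,

$$
\mathcal L_mb\le-c_*b,\qquad (m/z)^{3/4}\le b\le K(m/z)^{3/4}, \tag{13}
$$

with $c_*>0$.

### B. Before the onset

Define $m(t)>0$ by

$$
m=-\delta t+\frac\delta v\ln\frac1m . \tag{14}
$$

Then $m(t_0)=1$ and $-\delta\le\dot m<0$. We compare the lag with the profile

$$
\Theta=\bar\theta-v^{-1}\ln(1+m/x).
$$

We claim that there are constants $A$ and $K_1$ such that

$$
|\theta-\Theta|\le Ab\qquad\text{as long as } m\ge K_1\delta . \tag{15}
$$

The difference $e=\theta-\Theta$ satisfies $|e|\le Cb$ at $t_0$, and in the reservoir at all times. In the band it obeys

$$
\partial_te=\mathcal L_me+(1+\mathcal L_m\Theta)-\partial_t\Theta+(\mathcal L_u-\mathcal L_m)\theta .
$$

We assume Eq. (15) up to some time and estimate the three source terms.

(i) For $x_1\ge m$ we write

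$$
1+\mathcal L_m\Theta=(\mathcal L_m-\mathcal L_0)\bar\theta-v^{-1}\mathcal L_m\ln(1+m/x).
$$

The ratio $d\nu_m/d\nu_0=(z_1/x_1)\prod_{i=2}^4(x_i/z_i)$ is at most 2, and differs from 1 by at most $\sum_i(m/x_i)^{3/4}$. Also $\ln(1+m/x)\le C(m/x)^{3/4}$. Equations (8) and (12) therefore bound both terms by $Cb$.

For $x_1<m$ we use the fact that $\Theta$ stays within a constant of $v^{-1}\max(0,-\ln z)$. Then $|D\Theta|\le C\omega$, and the same bound follows because $b\ge2^{-3/4}$ there.

(ii) The time derivative satisfies $|\partial_t\Theta|\le\delta/(vz)\le C(\delta/m)\,b$.

(iii) Equation (14) gives $u-z=\delta(\theta+v^{-1}\ln m)$. Hence, both in the band and in the reservoir,

$$
\Big|\frac uz-1\Big|\le C_A\,\frac\delta z\Big(1+\ln\frac zm\Big)\le C_A'\,\frac\delta m\Big(\frac mz\Big)^{3/4}. \tag{16}
$$

For small $\delta/m$, the weights in $\mathcal L_u$ and $\mathcal L_m$ then differ by a relative amount of at most $C_A(\delta/m)\sum_i(m/z_i)^{3/4}$. Since $|D\theta|\le C_A\omega$, Eq. (8) bounds the last source term by $C_A(\delta/m)\,b$.

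The total source is thus at most $(C_0+C_A\delta/m)\,b$, with $C_0$ independent of $A$. On the other hand $|\partial_tb|\le(\delta/m)\,b$, so Eq. (13) gives

$$
(\partial_t-\mathcal L_m)\,\frac{Ab}2\ge\frac A2\Big(c_*-\frac\delta m\Big)b .
$$

We choose first $A$ and then $K_1$ large enough that the right-hand side exceeds the source, and that $Ab/2$ exceeds the initial and reservoir values of $|e|$. The maximum principle yields $|e|\le Ab/2$. This improves the assumed bound, so Eq. (15) follows by continuity.

By Eq. (16), $f$ is bounded and $xf\le(1-C/K_1)^{-1}$ during this stage. Enlarging $K_1$ makes this smaller than $B$. The stage ends at

$$
t_a=t_1-K_1-v^{-1}\ln K_1,\qquad t_1\equiv v^{-1}\ln(1/\delta).
$$

Hence $t_B>t_a$, which is the lower bound in Eq. (6).

The argument also gives the occupation at the trap bottom before the onset:

$$
f(0,t)=\frac1{m+O(\delta)},\qquad \frac m\delta+\frac1v\ln\frac m\delta=t_1-t . \tag{17}
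$$

For $m\gg\delta$, the curves $\delta\cdot f(0,t)$ for different ramps therefore collapse onto a single curve when time is shifted by $t_1$.

### C. The onset

Beyond $t_a$ the gas is no longer close to an equilibrium at low energy, and the maximum principle is not available. We use a relative-entropy argument instead, in the spirit of Ref. [18].

Set $\sigma=t-t_a+1$ and $\ell=\delta\sigma$. Suppose that $f$ is bounded and $xf<B$ for $1\le\sigma\le\sigma_2$. We will reach a contradiction for a constant $\sigma_2$ that depends only on $B$. In this subsection all constants may depend on $B$, but not on $\sigma_2$. We take $\delta$ small enough that $\ell\ll1$ and $|\delta t|\le1/2$ on this interval.

**The reference profile.** Let $\bar u=x-\delta t+\delta\bar\theta$, which equals $u$ in the reservoir. Equation (12) gives

$$
\bar u=x-\ell-\frac\delta v\ln\frac x\delta+O(\delta)\quad(x<1),\qquad
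|\bar u-x|\le C\ell\Big(1+\Big|\ln\frac x\ell\Big|\Big)\quad(x>0). \tag{18}
$$

For large $\sigma$ this profile is negative at low energy, whereas $u$ is positive. We will show that the mismatch produces more entropy than the bound $xf<B$ allows.

Let $U=\max(\bar u,\ell)$. It differs from $\bar u$ only for $x\le C\ell$, and $cx\le U\le Cx$ for $x\ge\ell$. We measure deviations by

$$
w=u-\bar u,\qquad h=Uf-1,\qquad g=xf-1,\qquad g_U=x/U-1 .
$$

Both $w$ and $h$ vanish in the reservoir. We also introduce

$$
Y=\int_0^1x^2\,[h-\ln(1+h)]\,dx,\qquad H=\int_0^1x^2\,[\bar uf-1-\ln(Uf)]\,dx . \tag{19}
$$

Here $Y\ge0$, and $Y-H=\int x^2(U-\bar u)f\,dx$ lies between $0$ and $C_1\ell^3$. Define a scale $L$ by $L^3=H+(C_1+1)\ell^3$, so that $L^3\ge Y+\ell^3$.

At $t_a$ we have $w=\delta[e-v^{-1}\ln(1+m/x)]$ with $m=K_1\delta$, and $U/u\ge c$. Equation (15) then gives $Y\le C\int(U-u)^2dx\le C\delta^3$. Thus $L(t_a)\le C\delta$.

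The following bounds hold throughout the interval:

$$
\int_0^1x^2h^2\,dx\le CL^3,\qquad \int_0^\infty(g^2+g_U^2)\,dx\le CL . \tag{20}
$$

For the first, note that $-1<h\le C$ for $x\ge\ell$, so that $h^2\le C[h-\ln(1+h)]$ there. For $x<\ell$ we have $x|h|\le x+BU$, which contributes $O(\ell^3)$.

For the second, Eq. (18) gives $\int g_U^2\,dx\le C\ell$. We then use $|g|\le C$ for $x<L$, and $g=(x/U)h+g_U$ for $x>L$.

**The entropy balance.** We differentiate $H$, insert $Du=Dw+\delta D\bar\theta$ in Eq. (3), and symmetrize over the four energies. The result is

$$
\dot H=-\mathcal P-\delta\int x^2fw\,q\,dx-\int x^2\Big(\delta f+\frac{\dot U}U\Big)dx ,
$$

where

$$
\mathcal P=\frac14\iiint x_{\min}^2f_1f_2f_3f_4\,(Dw)^2\,dx_1dx_3dx_4,\qquad
q(x_1)=\iint Wf_2f_3f_4\,D\bar\theta\;dx_3dx_4 .
$$

Since $fw=-h+(U-\bar u)f$ and $\dot U\ge-\delta$, this gives

$$
\dot H\le-\mathcal P+\delta\int_0^1xh\,(xq-1-g_U)\,dx-\delta\int_0^1x^2(U-\bar u)f\,q\,dx . \tag{21}
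$$

Now $xq=\int d\nu_0\,(1+g_2)(1+g_3)(1+g_4)\,D\bar\theta$, and $\int d\nu_0\,D\bar\theta=1$ by the equation for $\bar\theta$. Therefore $|xq|\le C$, and

$$
|xq-1|\le C\int d\nu_0\,\omega\sum_{i=2}^4|g_i| .
$$

A dilation $g(x)\to g(\rho x)$ multiplies the $L^2$ norm by $\rho^{-1/2}$. Minkowski's inequality and Eq. (8) with $p=-1/2$ thus give $\int_0^1(xq-1)^2dx\le C\int_0^\infty g^2dx$.

By Eq. (20) and the Cauchy–Schwarz inequality, the second term of Eq. (21) is at most $C\delta L^2$. The third is at most $C\delta\ell^2$.

Dropping $-\mathcal P$, we find $d(L^3)/dt\le C\delta L^2$, that is, $\dot L\le C\delta$. Hence $L\le C\ell$, and

$$
\dot H\le-\mathcal P+C\delta\ell^2,\qquad |H|\le C\ell^3 . \tag{22}
$$

**The entropy production.** Take $\ell/8<x_1<\ell/4$. For $\sigma$ above a constant, Eq. (18) gives $\bar u_1\le-\ell/2$, so that $w_1\ge u_1+\ell/2$.

Take $x_3$ and $x_4$ in $[X,2X]$, where $X=R\ell$ and $R$ is a large constant. Then $x_2$ lies in $[X,4X]$. On this interval $X/2\le U=\bar u\le5X$.

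Wherever $|w|>\ell/12$ in this interval, we have $x|h|=x|w|/(\bar u+w)\ge c\ell$, with $c$ independent of $R$. By Eq. (20) and $L\le C\ell$, such points occupy a set of measure at most $C'\ell$, with $C'$ independent of $R$.

We choose $R\ge6C'$. For each $x_1$, at least half of the square $[X,2X]^2$ then has $|w_2|,|w_3|,|w_4|\le\ell/12$. On that part,

$$
f_2f_3f_4\ge(6X)^{-3},\qquad f_1(Dw)^2\ge\frac{(u_1+\ell/4)^2}{u_1}\ge\ell .
$$

Integrating, we obtain $\mathcal P\ge c\,\ell^4/X=c'\ell^3$.

Equation (22) now gives $\dot H\le-(c'/2)\,\delta^3\sigma^3$ for $\sigma$ above a constant $\sigma_1$. Consequently

$$
-C\sigma^3\le H/\delta^3\le C\sigma_1^3-\frac{c'}8\,(\sigma^4-\sigma_1^4).
$$

This fails at $\sigma=\sigma_2$ if the constant $\sigma_2$ is large enough. Hence $t_B\le t_a+\sigma_2$, which is the upper bound in Eq. (6).

**Where the excess appears.** We have $Du=-D(x-u)$ and $f\,(x-u)=g$. Equation (3) therefore implies, for $t_a\le t<t_B$,

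$$
|\partial_tg_1|\le C\int d\nu_0\sum_{i=1}^4\frac{x_i}{x_1}\,|g_i| .
$$

The bound $|g|\le C(\delta/x)^{1/2}$ holds at $t_a$ by Eq. (16), and it holds in the reservoir throughout. By Eq. (8) with $p=1/2$ and Gronwall's inequality, it persists with a larger constant over the bounded interval $[t_a,t_B)$. The threshold $g=B-1$ can thus be reached only at $x\le C_B\delta$. This completes the proof.

### D. Comparison with the measured delay

For an ideal trapped gas above the transition, $(T/T_c)^3=\zeta(3)/\mathrm{Li}_3(e^{\mu/k_BT})$. A quench with $|d(T/T_c)/dt|=1/\tau_Q$ therefore corresponds to

$$
\dot\mu=\frac{3\zeta(3)}{\zeta(2)}\,\frac{k_BT}{\tau_Q}.
$$

At fixed $E_R/k_BT$, Eq. (6) then becomes Eq. (1).

Reference [7] uses $\tau_{\rm coll}^{-1}=8\pi a^2\,\bar n\cdot4\sqrt{k_BT/\pi M}$, where $\bar n$ is the mean density. For a saturated ideal cloud with thermal wavelength $\lambda_T$,

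$$
\frac{\tau_0}{\tau_{\rm coll}}=\sqrt2\,\bar n\lambda_T^3=\frac{\sqrt2}{\zeta(3)}\sum_{j,k\ge1}[jk(j+k)]^{-3/2}\simeq0.78 .
$$

The leading term of the latency is then $0.88\,\tau_{\rm coll}\ln(\tau_Q/\tau_0)$, with no adjustable parameter. It increases by $2.0\,\tau_{\rm coll}$ per decade of $\tau_Q$. Table I evaluates it over the range of the slow ramps of Ref. [7].

| Sample | $\tau_{\rm coll}$ (ms) | $\tau_Q$ (s) | Leading term of Eq. (1) (ms) | Measured offset, slow ramps (ms) | Measured latency, fast ramps (ms) |
|---|---|---|---|---|---|
| High atom number | 18 | 0.29–18.9 | 48–114 | 92(3) | 85(7) |
| Low atom number | 32 | 0.49–11.2 | 84–172 | 135(9) | 161(16) |

*Table I. The logarithmic term of Eq. (1), compared with the delays reported in Ref. [7].*

The predicted range contains the measured values for both samples. This comparison tests only the magnitude of the delay, for three reasons:

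- The additive constant in Eq. (1) is not determined.
- The measured offset refers to a condensate fraction of one half, and the fast ramps end before the onset.
- The model neglects mean-field shifts and level spacing. The onset energy $\dot\mu\tau_0$ falls to the radial level spacing when $\tau_Q$ reaches a few seconds.

A direct test would follow the low-energy occupation as a function of $\tau_Q$ and compare it with Eq. (17).

## IV. RELAXATION DYNAMICS OF THE FLUCTUATIONS

The same operator explains why no power-law freeze-out time appears. Hold the reservoir at $\mu=-mE_R$ and write $u=z+w$. To linear order $\partial_tw=\mathcal L_mw$, with $w=0$ in the reservoir.

By Eq. (9), $\mathcal L_m$ is symmetric with respect to the weight $x^2/z^2$, which defines the entropy norm. Equation (13) provides a positive function with $\mathcal L_mb\le-c_*b$. The Schur test then places the spectrum below $-c_*$ for every $m>0$. The occupations thus show no critical slowing down. A gap at fixed nonzero chemical potential is known for the uniform system [19]; the point here is that the gap stays open as $\mu\to0$.

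At $m=0$ the gap can be found exactly. The substitution $w=x^{-1/2}\psi(\ln x)$ turns $\mathcal L_0$ into a convolution with a positive even kernel, minus a constant. Its Fourier symbol is largest at zero frequency, where it equals $\Lambda(-1/2)$. Broad wave packets supported in the band approach this value, so the slowest decay rate is $\lambda=-\Lambda(-1/2)$.

With $\gamma=2j+\frac12$, Eq. (10) gives

$$
\lambda=2\sum_{j\ge1}\Big[c_j\Big(\frac1\alpha+\frac1\beta-\frac2\gamma\Big)+2\Big(\frac1{\alpha^2}+\frac1{\beta^2}-\frac2{\gamma^2}\Big)\Big].
$$

To sum the series we use $c_j=2/(\alpha\beta)$ and $1/(\alpha\beta\gamma)=2/\alpha+2/\beta-4/\gamma$, together with

$$
\sum_j\Big(\frac1\alpha+\frac1\beta-\frac2\gamma\Big)=3-\frac\pi2-2\ln2,\qquad \sum_j\frac1{\gamma^2}=\frac{\pi^2+8G-16}4 ,
$$

where $G$ is Catalan's constant. The result is

$$
\lambda=8\pi+32\ln2-16-16G-\frac{5\pi^2}3\simeq0.2087 . \tag{23}
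$$

The longest relaxation time at the transition is thus $4.79\,\tau_0\simeq3.7\,\tau_{\rm coll}$, or about 67 ms for the larger sample of Ref. [7]. The decay time of the density ripples measured there after fast ramps, 98(25) ms, is of the same order. Those ripples depend on the phase of the order parameter, which Eq. (3) does not describe. For the same reason, we do not derive the exponent 0.63(5) reported for slow ramps.

## V. CONCLUSIONS

We have derived the latency of condensation in a harmonic trap from a nonlinear kinetic equation, with upper and lower bounds that differ by a constant number of collision times. The empirical rule $\Delta t\approx5\,\tau_{\rm coll}$ is replaced, within this model, by a logarithmic law with the exact coefficient $1/\{2[\zeta(2)-\zeta(3)]\}$. The relaxation rate stays finite at the transition, and the delay comes from the number of octaves in energy that the chemical potential must cross. This offers an explanation for a measured delay that scales with the collision time and shows no Kibble–Zurek power law.

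The proof applies to the ergodic, high-occupation model of Sec. II. We expect the full Bose factors and the details of evaporation to change only the additive constant, since the logarithm builds up at $\varepsilon\ll k_BT$, but we have not proved this. The upper bound concerns any finite threshold $B$; for the time at which the kinetic solution becomes singular, we have only the lower bound.
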